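# Krajewski's question for interpretability and speed-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov and Visser proved that a recursively enumerable theory that is not finitely axiomatizable has no weakest finite extension in a language with a new binary symbol. They compare extensions by interpretations that fix the original language, and ask what happens for full interpretability and for lengths of proofs. We strengthen their theorem by embedding the countable atomless Boolean algebra below every finite extension. The same embedding works for full interpretability if the theory has pairing, and for any computable speed-up unless the theory is finitely axiomatizable over the axioms of infinity. For full interpretability some hypothesis is necessary: we obtain a counterexample from differentially closed fields. We also extend Visser's density theorem from sequential theories to all recursively enumerable theories.

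## 1. Introduction

### Conventions

Signatures are finite and consist of relation symbols of positive arity. Functions are represented by their graphs, and identity is logical. Throughout, $U$ is a recursively enumerable (r.e.) theory of signature $\Sigma$, and $\Theta$ is a disjoint signature containing a symbol of arity at least 2.

A *finite extension* of $U$ is a sentence $\alpha\vdash U$, possibly of larger signature. It is *conservative* if all its $\Sigma$-consequences follow from $U$. It is *model-conservative* if every model of $U$ expands to a model of $\alpha$.

We use three comparisons.

* $\beta\blacktriangleright\alpha$ means that $\beta\vdash\exists\bar w\,\alpha^\tau$, where $\tau$ replaces the symbols of $\Theta$ by formulas with parameters $\bar w$ and changes nothing else. In this case $\beta$ proves every $\Sigma$-consequence of $\alpha$.
* $T\rhd V$ means that $T$ interprets $V$ in the full sense: we allow tuples, parameters, quotients and finitely many pieces. For a sentence $\alpha$, compactness and definition by cases show that $T\rhd\alpha$ iff every model of $T$ interprets a model of $\alpha$. If two sentences interpret $V$, so does their disjunction.
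* Let $g:\omega^2\to\omega$ be computable. We say that $\beta$ *$g$-simulates* $\alpha$ if, for some $c$ and all $\ell$, every $\Sigma$-sentence with an $\alpha$-proof of length at most $\ell$ has a $\beta$-proof of length at most $g(c,\ell)$. Proofs are Hilbert-style and written in a finite alphabet. Taking $g(c,\ell)=(\ell+2)^c$ gives polynomial simulation.

On sentences, both $\blacktriangleright$ and $\rhd$ are r.e. relations.

The theory $\mathsf{INF}$ says that the domain is infinite. Call $U$ *finite over* $\mathsf{INF}$ if $A+\mathsf{INF}\vdash U$ for some theorem $A$ of $U$. The sentence $\mathsf{Pair}$ says that there are at least two elements and that a new ternary symbol is a *pairing*, that is, the graph of a partial function from the domain onto its square. A set carries a pairing iff it is infinite or, trivially, has at most one element. We exclude the trivial case.

### Previous results

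The main theorem of Pakhomov and Visser [PV] is the following.

> If $U$ is not finitely axiomatizable and $\alpha\vdash U$ is a $(\Sigma+\Theta)$-sentence, then there is a $(\Sigma+\Theta)$-sentence $\beta\vdash U$ with $\alpha\blacktriangleright\beta$ but not $\beta\blacktriangleright\alpha$.

They ask three further questions, numbered here as in the arXiv version.

* **Q3.** If $U$ does not interpret $\alpha$, is there a finite extension of $U$ that does not interpret $\alpha$?
* **Q4.** Can a finite conservative extension be minimal under polynomial simulation?
* **Q7.** Visser [V, Theorem 5.3] proved that if $U$ is sequential and a sentence $\alpha$ strictly interprets $U$, then some sentence lies strictly between them. Does this hold for more theories $U$?

To my knowledge these questions have remained open. For finitely axiomatized $U$, the density in Q7 is due to Friedman [F]. Universal orderings have been found in special cases: for finite axiomatizations of Peano arithmetic under provability [EL], and for truth definitions over elementary arithmetic under definability [GL]. Kurahashi and Visser [KV] show, under extra hypotheses on $U$, that $U$ is the infimum under local interpretability of the finitely axiomatized theories above it.

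### New results

Let $p,q$ range over propositional formulas in the variables $X_0,X_1,\dots$.

**Theorem 1.** *Suppose $U$ is not finitely axiomatizable, $\alpha\vdash U$ is a $(\Sigma+\Theta)$-sentence, and $g$ is computable. There is a computable family of $(\Sigma+\Theta)$-sentences $\beta_p$ such that*
$$\beta_\bot=\alpha,\qquad \alpha\vdash\beta_p\vdash U,\qquad p\models q\ \Rightarrow\ \beta_p\vdash\beta_q .$$
*The map $p\mapsto\beta_p$ preserves $\wedge$ and $\vee$ up to logical equivalence. Whenever $p\not\models q$:*

*(a) $\beta_p\blacktriangleright\beta_q$ fails;*

*(b) if $U+\mathsf{Pair}$ does not interpret $\alpha$, then $\beta_p$ does not interpret $\beta_q$;*

*(c) if $U$ is not finite over $\mathsf{INF}$, then $\beta_p$ does not $g$-simulate $\beta_q$.*

The theorem of [PV] is the instance $p=\top$, $q=\bot$ of (a). If $\alpha$ is conservative or model-conservative, so is every $\beta_p$. Every countable partial order therefore embeds below $\alpha$ among extensions of the same kind.

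Part (c) answers Q4 negatively for every $U$ that is not finite over $\mathsf{INF}$. Proposition 8 shows that this hypothesis is exactly what arbitrary computable speed-up requires.

**Theorem 2.** *Let $U$ be any r.e. theory and $\alpha$ any sentence.*

*(a) If $U+\mathsf{Pair}$ does not interpret $\alpha$, then some $(\Sigma+\Theta)$-sentence proves $U$ and does not interpret $\alpha$.*

*(b) If $U$ does not interpret $\alpha$, then some sentence interprets $U$ and does not interpret $\alpha$.*

*(c) If $\alpha$ strictly interprets $U$, there are sentences $\beta_p$ with $\alpha\rhd\beta_p\rhd U$ such that $\beta_p\rhd\beta_q$ iff $p\models q$. In particular, some sentence lies strictly between $\alpha$ and $U$.*

Part (a) answers Q3 positively for theories that define a pairing, such as PA and ZF. Part (b) gives the infimum property for every r.e. theory. Part (c) settles Q7: no hypothesis on $U$ is needed.

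In (b), however, "interprets $U$" cannot be replaced by "proves $U$". Let $\mathsf{DCF}_0$ be the theory of differentially closed fields of characteristic zero.

**Theorem 3.** *(a) There is a sentence $\eta$ that is not interpretable in $\mathsf{DCF}_0$ but is interpretable in every finite extension of $\mathsf{DCF}_0$, in any signature.*

*(b) There are an r.e. theory $U^*$ and a model-conservative finite extension $\alpha^*$, with one new binary symbol, such that $U^*$ does not interpret $\alpha^*$ but every finite extension of $U^*$ does.*

Thus the general answer to Q3 is negative, even if $\alpha$ is required to be a model-conservative extension.

We do not settle Q4 for theories finite over $\mathsf{INF}$, or the question in [PV] about purely unary expansions.

**Sources of the methods.** The self-referential construction develops that of [PV], which uses Friedman's theories of a number [F]. The treatment of simulation is related to the $\Sigma_2$ diagonal argument in [GL], credited there to Pakhomov and Visser. The use of differentials in Section 4 follows Johnson [Jo] and Rosenlicht [R]. The towers of fields there are modelled on those used to define resolvent degree; see [FW].

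## 2. Sentences controlled by a program

### 2.1. Numbers

Let $\mathsf{TN}$ say that $<$ is a linear order with least element $0$, that every non-maximal element has an immediate successor, and that the following clauses hold. Here $S$ denotes immediate succession.
$$\mathrm{Add}(x,0,z)\leftrightarrow z=x,\qquad \mathrm{Mul}(x,0,z)\leftrightarrow z=0,$$
and, whenever $S(y,y^+)$,
$$\mathrm{Add}(x,y^+,z)\leftrightarrow\exists w\,(\mathrm{Add}(x,y,w)\wedge S(w,z)),$$
$$\mathrm{Mul}(x,y^+,z)\leftrightarrow\exists w\,(\mathrm{Mul}(x,y,w)\wedge \mathrm{Add}(w,x,z)).$$

The finite models are the intervals $[0,m]$ with the restricted graphs of addition and multiplication. Every infinite model has $\omega$ as an initial segment. Call $\omega$ and the finite models *standard*.

A formula is *bounded* if its quantifiers are bounded by variables. Bounded formulas are absolute at standard arguments. Every r.e. relation has, uniformly in an index, a $\Sigma_1$ definition $\exists y\,\psi$ with $\psi$ bounded. Hence:

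* a true $\Sigma_1$ statement holds in every infinite model of $\mathsf{TN}$ and in every sufficiently large finite one;
* a $\Sigma_1$ statement that holds in a standard model is true.

### 2.2. Satisfaction

Let $\Lambda$ be a signature. Build formulas using $\neg,\wedge,\exists$ and the variables $v_0,v_1,\dots$. Code them so that the code of a formula bounds the codes of its subformulas and the indices of its variables. Fix $\Sigma_1$ definitions of the syntactic relations
$$u=P(v_{i_1},\dots,v_{i_r}),\qquad u=\neg w,\qquad u=w\wedge z,\qquad u=\exists v_i\,w,$$
with one relation of the first kind for each $P\in\Lambda\cup\{=\}$.

The sentence $\mathsf{SAT}_\Lambda$ uses $\Lambda$, the symbols of $\mathsf{TN}$, unary predicates $D,N,\mathrm{As}$, and relations $\mathrm{Val},\mathrm{Sat}$. The unary predicates may overlap. It says:

1. $D,N,\mathrm{As}$ are nonempty, and $N$ satisfies $\mathsf{TN}$.
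2. $\mathrm{Val}$ is a function $\mathrm{As}\times N\to D$, written $(a,i)\mapsto a(i)$.
3. For $a\in\mathrm{As}$, $i\in N$ and $x\in D$, some $b\in\mathrm{As}$ has $b(i)=x$ and agrees with $a$ off $i$.
4. Whenever one of the four syntactic relations holds in $N$, and $a\in\mathrm{As}$, the statement $\mathrm{Sat}(u,a)$ is equivalent to, respectively,
$$P(a(i_1),\dots,a(i_r)),\qquad \neg\mathrm{Sat}(w,a),\qquad \mathrm{Sat}(w,a)\wedge\mathrm{Sat}(z,a),$$
$$\exists b\in\mathrm{As}\,(b\text{ agrees with }a\text{ off }i\ \wedge\ \mathrm{Sat}(w,b)).$$

Write $\mathrm{Tr}(u)$ for $\forall a\in\mathrm{As}\ \mathrm{Sat}(u,a)$, and regard $D$ as a $\Lambda$-structure.

**Lemma 4.** *(i) From a $\Lambda$-sentence $A$ one can compute a number $m(A)$ with this property: in every model of $\mathsf{SAT}_\Lambda$ whose number part contains $m(A)$, we have $\mathrm{Tr}(\ulcorner A\urcorner)$ iff $D\models A$.*

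*(ii) Let $M$ be a $\Lambda$-structure and $N$ a standard model of $\mathsf{TN}$. There is a model of $\mathsf{SAT}_\Lambda$ with $D=M$ and number part $N$ in which $\mathrm{Tr}$ is correct for all sentences with codes in $N$. It can be chosen to be:*

* *an expansion of $M$, if $M$ is infinite;*
* *interpretable in $M$, if $N$ is finite;*
* *an expansion of $M$ definable with parameters in $(M,\pi)$, if $N$ is finite and $\pi$ is a pairing on $M$.*

*Proof.* (i) Choose $m(A)\ge\ulcorner A\urcorner$ so that $[0,m(A)]$ verifies the syntactic facts describing the subformulas of $A$. By induction on these subformulas, $\mathrm{Sat}$ agrees with satisfaction in $D$. Clause 3 handles the quantifier step.

(ii) As assignments take all functions $N\to M$ if $N$ is finite, and the eventually constant functions if $N=\omega$. Let $\mathrm{Sat}$ be actual satisfaction for formulas with codes in $N$. Since $N$ is standard, clause 4 demands only genuine instances of Tarski's conditions.

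If $M$ is infinite, both $N$ and the set of assignments can be identified with subsets of $M$. If $N=[0,m]$, the assignments form $M^{m+1}$ and only finitely many formulas are involved, so the structure is interpretable in $M$. Given also a pairing, iterate it to obtain a definable partial surjection $M\to M^{m+1}$. Use its domain as $\mathrm{As}$, and use $m+1$ distinct parameters as $N$. ∎

### 2.3. Programs

A positive integer $w$ determines a valuation $\nu_w$, which makes $X_i$ true iff the $i$-th odd prime divides $w$. Every satisfiable propositional formula is true under some $\nu_w$ with $w$ odd, and under some $\nu_w$ with $w$ even.

We consider programs $e$ that print a nonempty, finite or infinite sequence of positive integers, and print nothing after an even number. Such a program is:

* *endless* if the sequence is infinite;
* *stuck* if it has a last term, which is odd;
* *stopped* if it has a last term, which is even.

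From any index $e$ we can compute a bounded formula $\mathrm{Out}_e(j,w,y)$ such that the $j$-th output is $w$ iff $\omega\models\exists y\,\mathrm{Out}_e(j,w,y)$. By taking least witnesses, we make $y$ unique.

In a model of $\mathsf{TN}$, an *event* is a triple $(j,w,y)$ satisfying $\mathrm{Out}_e$. It is *even* if $w$ is even. It is *last* if every other event has a smaller first coordinate. The events in $\omega$ are the *true* events.

Let $\theta_e$ be the conjunction of $\mathsf{TN}$ and the statement

> Every even event is last, and if there is a largest number then there is an even event.

Let $s_i$ say that there is a last event $(j,w,y)$ and the $i$-th odd prime divides $w$. Fix a $\Sigma_1$ definition $\mathrm{Ax}(u)$ of the axioms of $U$. Let $\Gamma_e$ be the conjunction of $\mathsf{SAT}_\Sigma$, $\theta_e$, and

> If $\mathrm{Ax}(u)$ and $u$ is at most some coordinate of some event, then $\mathrm{Tr}(u)$.

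Here and below, arithmetical statements are relativized to $N$.

Let $U_e$ consist of the axioms of $U$ whose codes are at most some coordinate of a true event. It is finite unless $e$ is endless.

**Lemma 5.** *(i) We always have $\omega\models\theta_e$. The sentence $\theta_e$ has a finite model iff $e$ is stopped. If $e$ is stopped with last output $w$, then the $s_i$ have the truth values $\nu_w$ in every model of $\theta_e$.*

*(ii) Consider a model of $\Gamma_e$. If $e$ is endless, then $D\models U$. If $e$ is stuck with last output $w$, then either $D\models U$ or the $s_i$ have the truth values $\nu_w$.*

*(iii) If $M\models U_e$ and $N$ is a standard model of $\theta_e$, the structures of Lemma 4(ii) satisfy $\Gamma_e$. In particular, if $e$ is stopped then $U\rhd\Gamma_e$.*

*Proof.* (i) The first assertion is immediate. A finite model of $\theta_e$ contains an even event, which is true by absoluteness. Conversely, if $e$ is stopped, any interval containing all true events satisfies $\theta_e$. In that case every model of $\theta_e$, finite or infinite, contains the true even event. It must be the unique last event, so it determines the $s_i$.

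(ii) In both cases $N$ is infinite. Suppose $e$ is endless or some event has a nonstandard coordinate. Then every standard number lies below a coordinate of an event, so $D\models U$ by Lemma 4(i). Otherwise the events are exactly the true ones, and the $s_i$ have the values $\nu_w$.

(iii) In a standard model, all events and all instances of $\mathrm{Ax}$ are true. So the last conjunct of $\Gamma_e$ requires only the truth of members of $U_e$. If $e$ is stopped, we may take $N$ finite. ∎

### 2.4. Reduction to one binary symbol

**Lemma 6.** *For every signature $\Delta$ there are formulas $\kappa_P(\bar x,\bar c)$, for $P\in\Delta$, in one binary symbol $R$, with the following property. Let $M$ be a $\Delta$-structure such that either*

*(i) $M$ carries a pairing $\pi$; or*

*(ii) all its relations are finite, and $|M|$ is sufficiently large in terms of their sizes.*

*Then there are $R\subseteq M^2$ and $\bar c$ such that each $\kappa_P(\bar x,\bar c)$ defines $P$. In case (i), $R$ is definable with parameters in $(M,\pi)$. In case (ii), $R$ is finite.*

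*Proof.* For $P$ of arity $r$, use parameters $c_{P,0},\dots,c_{P,r}$, and let $\kappa_P$ be
$$\exists t\Big(R(c_{P,0},t)\wedge\bigwedge_{l=1}^r\exists u\,\big(R(t,u)\wedge R(c_{P,l},u)\wedge R(u,x_l)\big)\Big).$$

Choose distinct parameters, and pairwise disjoint nonempty sets $Y(P,l,\bar x)$, for $\bar x\in P$ and $0\le l\le r$, that avoid the parameters. In case (ii), use singletons. In case (i), take a definable partial surjection onto a sufficiently high power of $M$. Let $Y(P,l,\bar x)$ be its fibre over the tuple consisting of a tag for $(P,l)$, then $\bar x$, then fixed padding. Take the parameters from fibres with an unused tag.

For each $P$ and each $\bar x\in P$, put $R$-edges:

* from $c_{P,l}$ to every element of $Y(P,l,\bar x)$, for $l\ge0$;
* from every element of $Y(P,0,\bar x)$ to every element of $Y(P,l,\bar x)$, for $l\ge1$;
* from every element of $Y(P,l,\bar x)$ to $x_l$, for $l\ge1$.

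There are no other edges. Clearly $\bar x\in P$ implies $\kappa_P(\bar x,\bar c)$. Conversely, a witness $t$ lies in $Y(P,0,\bar z)$ for some $\bar z\in P$. The $l$-th witness $u$ then lies in $Y(P,l,\bar z)$, so $x_l=z_l$. ∎

Read $R(x,y)$ as $Q(x,y,\dots,y)$ for a fixed $Q\in\Theta$ of arity at least 2. For a sentence $\psi$, let $\psi^\circ$ result from replacing each auxiliary symbol $P$ by $\kappa_P$ and prefixing $\exists\bar c$. The symbols of $\Sigma$ are left unchanged. Put
$$\gamma_e=(\Gamma_e\wedge\forall x\,D(x))^\circ,\qquad \sigma_i=(\Gamma_e\wedge\forall x\,D(x)\wedge s_i)^\circ .$$
These are $(\Sigma+\Theta)$-sentences, computable from $e$ and $i$.

**Lemma 7.** *(i) If $e$ is endless, then $\gamma_e\vdash U$.*

*(ii) If $e$ has a last output $w$, the $\sigma_i$ have the values $\nu_w$ in every model of $\gamma_e$ in which $U$ fails. If $e$ is stopped, they have these values in every model of $\gamma_e$.*

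*(iii) Every infinite model of $U_e$ expands to a model of $\gamma_e$.*

*(iv) If $e$ is stopped, then $U+\mathsf{Pair}\rhd\gamma_e$.*

*Proof.* For (i) and (ii), apply Lemma 5 to each tuple $\bar c$ witnessing $\gamma_e$. For (iii), combine Lemmas 4(ii), 5(iii) and 6(i), using $N=\omega$ and any pairing. For (iv), use the definable versions of the same lemmas, with $N$ finite. ∎

## 3. The positive results

### Proof of Theorem 1

Given $e$, put
$$\beta_p=\alpha\vee\big(\gamma_e\wedge p(\sigma_0,\sigma_1,\dots)\big).$$
For $p=\bot$, use the equivalent sentence $\alpha$ itself. The assertions preceding (a) are immediate once we know that $\gamma_e\vdash U$.

The *main search* looks for a pair $p\not\models q$ together with a witness of $\beta_p\blacktriangleright\beta_q$. If the hypothesis of (b) holds, it also accepts a witness of $\beta_p\rhd\beta_q$. By the recursion theorem, the program $e$ may run this search on its own sentences $\beta_p$.

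**Case 1: $U$ is not finite over $\mathsf{INF}$.** List all triples $(p_j,q_j,c_j)$ with $p_j\not\models q_j$ and $c_j\in\omega$. The program works in rounds.

In round $j$, it prints an odd $w$ with $\nu_w\models p_j\wedge\neg q_j$. It then alternates steps of two searches:

1. the main search, resumed from the previous round;
2. a search for $\ell$ and a $\Sigma$-sentence that has a $\beta_{q_j}$-proof of length at most $\ell$ but no $\beta_{p_j}$-proof of length at most $g(c_j,\ell)$.

If the main search finds $p,q$, the program prints an even $w$ with $\nu_w\models p\wedge\neg q$ and halts. If the second search succeeds, it begins round $j+1$.

*The program is not stopped.* Otherwise Lemma 7(ii) shows that $\gamma_e\vdash\beta_p$ and that $\beta_q$ is equivalent to $\alpha$.

If the search found $\beta_p\blacktriangleright\beta_q$, then $\gamma_e\vdash U$. Lemma 7(iii) gives $U_e+\mathsf{INF}\vdash U$ with $U_e$ finite, contrary to the case assumption. If it found $\beta_p\rhd\beta_q$, then Lemma 7(iv) gives $U+\mathsf{Pair}\rhd\gamma_e\rhd\alpha$, contrary to the hypothesis of (b).

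*The program is not stuck.* Suppose it remains in round $j$ forever. Then $\beta_{p_j}$ proves every $\Sigma$-consequence of $\beta_{q_j}$. By Lemma 7(ii), every model of $\gamma_e$ in which $U$ fails satisfies $p_j(\bar\sigma)\wedge\neg q_j(\bar\sigma)$. Hence $\beta_{q_j}\vdash U$, and so $\beta_{p_j}\vdash U$.

But $U_e$ is finite, so some infinite model of $U_e$ fails $U$. By Lemma 7(iii) it expands to a model of $\gamma_e$. This expansion satisfies $\beta_{p_j}$, a contradiction.

The program is therefore endless, and $\gamma_e\vdash U$. The main search runs forever without success, which gives (a) and (b). The second search succeeds in every round, which gives (c).

**Case 2: $U\vdash A$ and $A+\mathsf{INF}\vdash U$.** Only (a) and (b) are at issue. In the definition of $\beta_p$, use instead
$$\gamma_e=(A\wedge\theta_e)^\circ,\qquad \sigma_i=(A\wedge\theta_e\wedge s_i)^\circ,$$
still with the arithmetic relativized to $N$. The program prints $1$ and runs the main search. On finding $p,q$, it prints an even $w$ with $\nu_w\models p\wedge\neg q$.

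Suppose it is stopped. By Lemma 5(i), again $\gamma_e\vdash\beta_p$ and $\beta_q$ is equivalent to $\alpha$. Also, $\theta_e$ has a finite model. By Lemma 6(ii), every sufficiently large model of $A$ expands to a model of $\gamma_e$ by finite relations, which are definable with parameters.

In particular $U+\mathsf{Pair}\rhd\gamma_e$, which excludes $\beta_p\rhd\beta_q$ under the hypothesis of (b). If $\beta_p\blacktriangleright\beta_q$, then $\gamma_e\vdash U$, so all sufficiently large models of $A$ satisfy $U$. Only finitely many isomorphism types of models of $A$ then fail $U$. Adding to $A$ one axiom of $U$ that excludes each of them gives a finite axiomatization of $U$, a contradiction.

So the main search never succeeds. By Lemma 5(i), $\gamma_e\vdash A+\mathsf{INF}\vdash U$. ∎

For conservative $\alpha$, part (c) has the following converse.

**Proposition 8.** *If $U$ is finite over $\mathsf{INF}$ and $\alpha$ is a finite conservative extension, there is a computable $g$ such that every $(\Sigma+\Theta)$-sentence $\beta\vdash U$ $g$-simulates $\alpha$.*

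*Proof.* Take $A$ as in Case 2. Given $c,\ell$, consider the finitely many pairs $(\beta,B)$ such that $\beta$ has length at most $c$, there is a $\beta$-proof of $A$ of length at most $c$, and $B$ is a $\Sigma$-sentence with an $\alpha$-proof of length at most $\ell$.

For such a pair, $A+\mathsf{INF}\vdash B$ by conservativity. Proof search therefore finds an $m$ such that all models of $A$ of size at least $m$ satisfy $B$. We can then decide whether $\beta\vdash B$ by inspecting the structures of size less than $m$.

Let $g(c,\ell)$ bound the lengths of the shortest proofs in the positive cases. Any $\beta\vdash U$ is considered once $c$ is large enough, and it proves every such $B$. ∎

### Proof of Theorem 2

(a) Use $\gamma_e$ from Section 2.4. Let $e$ search for a witness of $\gamma_e\rhd\alpha$, printing $1$ at each step. On success it prints $2$ and halts. Success would give $U+\mathsf{Pair}\rhd\gamma_e\rhd\alpha$. So $e$ is endless, $\gamma_e\vdash U$, and $\gamma_e$ does not interpret $\alpha$.

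(b) Put $\beta_p=\alpha\vee(\Gamma_e\wedge p(s_0,s_1,\dots))$. Let $e$ search for $p\not\models q$ with $\beta_p\rhd\beta_q$, printing $1$ at each step. On success it prints an even $w$ with $\nu_w\models p\wedge\neg q$ and halts. By Lemma 5, success would give
$$U\rhd\Gamma_e\rhd\beta_p\rhd\beta_q\rhd\alpha .$$
So $e$ is endless, and $\beta_p\rhd\beta_q$ iff $p\models q$. Relativization to $D$ gives $\Gamma_e\rhd U$. If $\Gamma_e$ interpreted $\alpha$, then $\beta_\top$ would interpret $\beta_\bot$. Thus $\Gamma_e$ is as required.

(c) If also $\alpha\rhd U$, the sentences from (b) satisfy $\alpha\rhd\beta_p\rhd U$. The sentence $\beta_{X_0}$ does not interpret $\alpha$, since $X_0\not\models\bot$. It is not interpretable in $U$, since $\beta_\top\rhd U$ and $\top\not\models X_0$. ∎

## 4. A lower bound in differentially closed fields

Now let $\Sigma$ be the signature of differential rings. Let $\mathsf{DF}$ say that the structure is a field with a nonzero derivation. For $n\ge3$, let $\mathsf{Ab}_n$ say that for all $a_2,\dots,a_{n-1}$ the equation
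$$y'=f(y),\qquad f(Y)=Y^n+\sum_{i=2}^{n-1}a_iY^i, \tag{1}$$
has a nonzero solution. Blum's axioms for $\mathsf{DCF}_0$ imply every $\mathsf{Ab}_n$.

This section proves the following.

**Proposition 9.** *Let $\beta$ be a sentence with at most $k$ distinct variables, in any signature containing $\Sigma$. If $\beta\vdash\mathsf{DF}\wedge\mathsf{Ab}_{k+3}$, then no model of $\mathsf{DCF}_0$ interprets a model of $\beta$.*

We work in an $\aleph_1$-saturated model $(K,\partial)$ of $\mathsf{DCF}_0$, with constant field $C$. Definability allows parameters. We use these published facts.

* $\mathsf{DCF}_0$ is $\omega$-stable and eliminates quantifiers and imaginaries. The definable closure of a set is the differential field it generates, and $C$ is algebraically closed [Mar].
* An infinite $\omega$-stable field is algebraically closed [Mac].
* Every connected definable group embeds definably in the $K$-points of an algebraic group [P].
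* Every proper definable subgroup of $(K,+)$ is a finite-dimensional $C$-vector space [C].

### 4.1. Interpretable differential fields

The classification of fields definable in $K$ is known. We derive the form we need from the facts above.

**Lemma 10.** *Every model $(L,\delta)$ of $\mathsf{DF}$ interpretable in $K$ is definably isomorphic to $(K,c\partial)$ for some $c\ne0$.*

*Proof.* We may assume that $L$ is definable. Finite fields have no nonzero derivations, so $L$ is infinite, and hence algebraically closed.

The affine group $G=L\rtimes L^\times$ is solvable and has trivial centre. It is generated by conjugates of the divisible group $L^\times$, so it has no proper subgroup of finite index. Embed $G$ definably as a Zariski dense subgroup of an algebraic group, which is then connected. In characteristic zero, the kernel of the adjoint representation of a connected algebraic group is its centre. We thus obtain a faithful definable representation $\rho:G\to\mathrm{GL}_m(K)$.

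The Zariski closure of $\rho(G)$ is connected and solvable. By the Lie–Kolchin theorem, the commutator subgroup of $G$, which is the group of translations, acts by unipotent matrices. Taking matrix logarithms gives a definable injective additive map $\mu:L\to M_m(K)$ with
$$\mu(tx)=\rho(t)\mu(x)\rho(t)^{-1}\qquad(t\in L^\times).$$

Let $V$ be the $K$-span of $\mu(L)$. For each $t\in L$ there is a unique linear map $T_t$ on $V$ with $T_t\mu(x)=\mu(tx)$. The map $t\mapsto T_t$ is a definable unital ring homomorphism. The commuting maps $T_t$ have a common eigenvector, and its eigenvalues give a definable field embedding $L\to K$.

A proper definable subfield of $K$ is a finite-dimensional $C$-space containing $1$, so it equals $C$. Identify $L$ with its image. Since $\ker\delta\subsetneq L$ are both definable subfields, we have $L=K$.

Let $\delta$ be defined over a countable differential subfield $F$. All elements $x$ differentially transcendental over $F$ have the same type over $F$. So there is one rational function $r$ over $F$ with $\delta x=r(x,x',\dots,x^{(d)})$ for all such $x$.

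Apply additivity to differentially independent $x,z$. This gives the identity $r(\bar X+\bar Z)=r(\bar X)+r(\bar Z)$. The partial derivatives of $r$ are therefore constant, and $r$ is a linear form. Every element of $K$ is a sum of two differentially transcendental elements, so $\delta=\sum_{i\le d}c_i\partial^i$ on $K$. We may take $c_d\ne0$.

If $d\ge2$, the monomial $x'z^{(d-1)}$ has coefficient $dc_d$ in $\delta(xz)$ but does not occur in $x\delta z+z\delta x$. Hence $d\le1$. Finally, $c_0=\delta1=0$. ∎

### 4.2. Solving (1) requires all its coefficients

For a differential field $E$, let $E[\partial]$ be the ring of linear differential operators, in which $\partial c=c\partial+c'$. It is a left and right principal ideal domain. Every finitely generated module over it is the direct sum of a torsion module and a free module [Ja, Chapter 3].

For differential fields $B\subseteq E$, the space $\Omega_{E/B}$ of Kähler differentials is a left $E[\partial]$-module under
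$$\partial(x\,dz)=x'\,dz+x\,d(z');$$
see [Jo]. In characteristic zero, the differentials of a transcendence basis form an $E$-basis. Consequently, $da$ is a torsion element iff $a$ is differentially algebraic over $B$.

If $y$ solves (1), put $h=f_Y(y)$, where $f_Y$ is the formal derivative. Taking differentials in (1) gives
$$(\partial-h)\,dy=\sum_{i=2}^{n-1}y^i\,da_i. \tag{2}$$

**Lemma 11.** *All fields below are differential subfields of $K$.*

*(i) If $a_2,\dots,a_{n-1}$ are differentially independent over $F$, then (1) has no nonzero solution in $F\langle\bar a\rangle^{\rm alg}$.*

*(ii) Let $E$ and $H$ be algebraically independent over a common subfield $B$, and let $\bar a\in E$. Suppose (1) has a solution $y\in(EH)^{\rm alg}$ that is transcendental over $E$. Then every $a_i$ is differentially algebraic over $B$.*

*Proof.* (i) Put $J=F\langle\bar a\rangle^{\rm alg}$. The $J[\partial]$-module $\Omega_{J/F}$ is free on the $da_i$. The coefficient of $da_2$ in (2) gives $(\partial-h)Q=y^2$ for some operator $Q$. The left side is zero or has positive order, so $y=0$.

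(ii) By shrinking $E$, we may assume it is finitely generated over $B$ as a differential field. Then $\Omega_{E/B}$ is a finitely generated $E[\partial]$-module.

Suppose some $da_i$ is not torsion. Projection onto a suitable free summand gives a module homomorphism $\lambda:\Omega_{E/B}\to E[\partial]$ such that
$$\lambda(da_i)=\sum_s\ell_{is}\partial^s,\qquad \ell_{is}\in E\text{ not all zero}.$$

Put $J=(EH)^{\rm alg}$. A transcendence basis of $E/B$ is also one of $J/H$, so $\Omega_{J/H}\cong J\otimes_E\Omega_{E/B}$. Thus $\lambda$ extends to a $J[\partial]$-linear map $\Omega_{J/H}\to J[\partial]$. Applying it to (2), we find that
$$\sum_{i,s}\ell_{is}y^i\partial^s\ \in\ I:=(\partial-h)J[\partial].$$

Define $\Phi(c)=hc-c'$ for $c\in J$. Then $(\partial-h)c=c\partial-\Phi(c)$. Since $I$ is a right ideal, induction gives $c\partial^s\equiv\Phi^s(c)\pmod I$. Nonzero members of $I$ have positive order, so $I\cap J=0$. Therefore
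$$\sum_{i,s}\Phi^s(\ell_{is}y^i)=0. \tag{3}$$

As $y$ is transcendental over $E$, the ring $E[y]$ is a polynomial ring. On it,
$$\Phi(r)=f_Yr-fr_Y-r^\partial,$$
where $r^\partial$ is obtained by differentiating the coefficients. If $r$ has degree $j\ne n$ and leading coefficient $c$, then $\Phi(r)$ has degree $j+n-1$ and leading coefficient $(n-j)c$.

The numbers $i+s(n-1)$, for $2\le i\le n-1$ and $s\ge0$, are pairwise distinct, and none equals $n$. So whenever $\ell_{is}\ne0$, the term $\Phi^s(\ell_{is}y^i)$ has degree exactly $i+s(n-1)$. The term of highest degree in (3) cannot cancel, a contradiction. ∎

### 4.3. Proof of Proposition 9

Suppose $K$ interprets $M\models\beta$. By passing to an elementary extension, we may assume that $K$ is $\aleph_1$-saturated. By Lemma 10, we may take $M$ to be an expansion of $(K,c\partial)$ by definable relations.

The derivations $\partial$ and $c\partial$ give the same differential polynomials over $K$, with the same orders. So $(K,c\partial)$ also satisfies Blum's axioms. It has the same definable sets and is also $\aleph_1$-saturated. We may therefore assume $c=1$.

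Let $F$ be a countable differential subfield over which all relations of $M$ are defined. Put $n=k+3$, and choose $k+1$ elements $a_2,\dots,a_{n-1}$ differentially independent over $F$.

We construct countable algebraically closed differential subfields $E_0\subseteq E_1\subseteq\cdots$ of $K$, none of which contains a nonzero solution of (1). By Lemma 11(i), we can start with $E_0=F\langle\bar a\rangle^{\rm alg}$.

At stage $j$ we treat a formula $\varphi(x,\bar u)$ of the language of $K$. Its parameters come from $F$ and from a tuple $\bar u\in E_j$ of length at most $k$, and it has a solution $b_0\in K$. Put $B=F\langle\bar u\rangle^{\rm alg}\subseteq E_j$.

Since $B$ is algebraically closed, $E_j\otimes_BB\langle b_0\rangle$ is a differential domain. By quantifier elimination and saturation, its fraction field embeds in $K$ over $E_j$. Let $b$ be the image of $b_0$. Then $\varphi(b,\bar u)$ holds, and $H=B\langle b\rangle$ is algebraically independent from $E_j$ over $B$. Put $E_{j+1}=(E_jH)^{\rm alg}$.

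A nonzero solution of (1) in $E_{j+1}$ would lie outside $E_j$, and so would be transcendental over $E_j$. By Lemma 11(ii), all $k+1$ elements $a_i$ would then be differentially algebraic over $B$. This is impossible, since $B$ has differential transcendence degree at most $k$ over $F$.

Arrange the stages so that every such formula over $E_\infty=\bigcup_jE_j$ is eventually treated. Every subformula of $\beta$ has at most $k$ free variables, and its interpretation in $M$ is definable in $K$ over $F$. By induction on these subformulas, as in the Tarski–Vaught test, the substructure of $M$ on $E_\infty$ satisfies $\beta$. But $\mathsf{Ab}_n$ fails in $E_\infty$, contradicting $\beta\vdash\mathsf{Ab}_n$. ∎

## 5. Proof of Theorem 3

**(a)** Draw all relation symbols from a fixed effective supply. Let $k(\beta)$ be the number of distinct variables in $\beta$, and put
$$W=\{\beta:\ \beta\vdash\mathsf{DF}\wedge\mathsf{Ab}_{k(\beta)+3}\}.$$
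This set is r.e. and contains every finite extension of $\mathsf{DCF}_0$. By Proposition 9, no model of $\mathsf{DCF}_0$ interprets a model of a member of $W$. The sentence $\eta$ will assert that some member of $W$ is true.

First we pass to a fixed signature $\Lambda$, consisting of a unary symbol $O$ and a ternary symbol $V$. Given $\beta$, form $\beta^\flat$ as follows. Relativize $\beta$ to $O$, and replace each non-identity atom $P(x_1,\dots,x_r)$ by
$$\exists t\bigwedge_{l=1}^rV(t,c_{P,l},x_l).$$
Then add that $O$ is nonempty, and existentially quantify the $c_{P,l}$.

Clearly $\beta^\flat\rhd\beta$. Conversely, given $M\models\beta$, take the disjoint union of $O=M$, the sets of tuples $P^M$, and finitely many points $c_{P,l}$. Let $V(t,c_{P,l},x)$ mean that $t$ belongs to the copy of $P^M$ and has $l$-th coordinate $x$. This shows that $\beta\rhd\beta^\flat$.

With $m(\cdot)$ as in Lemma 4(i), let $Z$ be a $\Sigma_1$ definition of the r.e. relation
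$$\{(\ulcorner\beta^\flat\urcorner,\,m(\beta^\flat)):\beta\in W\}.$$
Define
$$\eta\ :=\ \mathsf{SAT}_\Lambda\wedge\exists u,z\in N\,\big(Z(u,z)\wedge\mathrm{Tr}(u)\big).$$

Let $\beta\in W$. Choose a finite $N$ in which $Z(\ulcorner\beta^\flat\urcorner,m(\beta^\flat))$ holds. Lemma 4(ii) then gives $\beta\rhd\beta^\flat\rhd\eta$. Thus every finite extension of $\mathsf{DCF}_0$ interprets $\eta$.

Now suppose that some $K\models\mathsf{DCF}_0$ interprets a model of $\eta$. A stable structure interprets no infinite linear order, so the number part $N$ of this model is finite. The instance of $Z$ asserted by $\eta$ is therefore true. Hence, for some $\beta\in W$, we have $m(\beta^\flat)\in N$ and $\mathrm{Tr}(\ulcorner\beta^\flat\urcorner)$. By Lemma 4(i), $D\models\beta^\flat$. So $K$ interprets a model of $\beta$, contradicting Proposition 9.

**(b)** Take the signature of $\eta$ to be disjoint from that of differential rings. In the union of these signatures, let
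$$U^*=\{\eta\vee A:\ A\text{ an axiom of }\mathsf{DCF}_0\}.$$
Its models are the structures that satisfy $\eta$ or $\mathsf{DCF}_0$.

Let $\gamma$ be a model-conservative finite extension of $\mathsf{DCF}_0$ with one new binary symbol. Its existence is the Craig–Vaught theorem [CV]. It also follows from Lemma 7(i) and (iii), applied to the program that prints $1$ forever. Then $\alpha^*=\eta\vee\gamma$ is a model-conservative extension of $U^*$.

Let $\beta$ be any finite extension of $U^*$. Then $\beta\wedge\neg\eta\vdash\mathsf{DCF}_0$, so $\beta\wedge\neg\eta$ interprets $\eta$ by (a). Trivially $\beta\wedge\eta$ interprets $\eta$ too. Hence $\beta\rhd\eta\rhd\alpha^*$.

In particular, $\alpha^*\rhd\eta$. A differentially closed field expanded by empty relations is a model of $U^*$, and we showed in (a) that it interprets no model of $\eta$. Therefore $U^*$ does not interpret $\alpha^*$. It follows also that $U^*$ is not finitely axiomatizable. ∎
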